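\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mm}{\overline m_\mu}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Error estimates for the viscous metric problem]{A short proof of quantitative homogenization for the viscous metric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
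We give a short proof of the error estimate of Armstrong and Cardaliaguet for the metric problem of a degenerate viscous Hamilton-Jacobi equation with a finite range of dependence. The argument also lowers the exponent of the nonrandom error from $2/3$ to $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and informal summary}
This paper is about the homogenization of the equation
\[
u^\ep_t-\ep\tr\left(A\left(\frac x\ep\right)D^2u^\ep\right)+H\left(Du^\ep,\frac x\ep\right)=0,
\]
in which the matrix $A\geq0$ and the convex Hamiltonian $H$ are stationary random fields. Almost sure convergence of $u^\ep$ was established by Lions and Souganidis~\cite{LS} and by Kosygina, Rezakhanlou and Varadhan~\cite{KRV}. Algebraic rates under a finite range of dependence were found by Armstrong, Cardaliaguet and Souganidis~\cite{ACS} when $A\equiv0$, and by Armstrong and Cardaliaguet~\cite{AC} for general $A$. The main theorem of~\cite{AC} is an error estimate for the \emph{metric problem}. The other rates in that paper are derived from it by deterministic comparison arguments, which we do not revisit.

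\smallskip

Our purpose is to reprove this theorem. Diffusion creates two obstacles: a sublevel set of the metric is not determined by the coefficients inside it, and there are no geodesics to cut into pieces. We deal with both through one elementary lemma on concave functions of subsolutions.

\subsection{Hypotheses}
Fix $q>1$, $\Lambda\geq1$ and an integer $n\geq1$. Let $\Omega$ be the set of pairs $(\Sigma,H)$, with $\Sigma:\Rd\to\R^{n\times d}$ and $H:\Rd\times\Rd\to\R$, such that $H$ is convex in its first variable and, for all $p,p',y,z\in\Rd$,
\begin{gather}
\tfrac12|\Sigma(y)|^2\leq\Lambda,\qquad|\Sigma(y)-\Sigma(z)|\leq\Lambda|y-z|,\notag\\
\Lambda^{-1}|p|^q-\Lambda\leq H(p,y)\leq\Lambda|p|^q+\Lambda,\notag\\
|H(p,y)-H(p,z)|\leq\Lambda(|p|^q+1)|y-z|,\notag\\
|H(p,y)-H(p',y)|\leq\Lambda(|p|+|p'|+1)^{q-1}|p-p'|,\label{e.Hp}\\
H(0,y)\leq0.\label{e.H0}
\end{gather}
Set $A:=\frac12\Sigma^t\Sigma$. Matrices carry the Frobenius norm, so $\tr A\leq\Lambda$. These are the hypotheses of~\cite{AC}, except that~\eqref{e.H0} replaces the stronger requirement that $H(p,y)\geq H(0,y)$ and $\sup H(0,\cdot)=0$.

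\smallskip

For a Borel set $V\subseteq\Rd$, let $\F(V)$ be the $\sigma$-algebra generated by $\Sigma(y)$ and $H(p,y)$ for $y\in V$ and $p\in\Rd$. We fix a translation invariant probability measure $\P$ on $\F:=\F(\Rd)$ under which
\begin{equation}\label{e.frd}
\F(V)\text{ and }\F(V')\text{ are independent whenever }\dist(V,V')\geq1.
\end{equation}
We also fix $\mu_0\geq1$. The letters $C$ and $c$ stand for positive constants that depend only on $(d,q,\Lambda,\mu_0)$ and may change from line to line. The balls $B_r(x)$ and $B_r:=B_r(0)$ are open.

\subsection{The error estimate for the metric problem}
Let $0<\mu\leq\mu_0$. By a \emph{subsolution} we mean an upper semicontinuous viscosity subsolution of
\begin{equation}\label{e.pde}
-\tr\left(A(y)D^2w\right)+H(Dw,y)=\mu.
\end{equation}
As in~\cite[Section 2]{AC}, the solution of the metric problem is
\[
m_\mu(y,x):=\sup\left\{w(y):w\text{ is a subsolution in }\Rd,\ w\leq0\text{ on }\overline B_1(x)\right\}.
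\]
The effective metric is $\mm(y):=\lim_{t\to\infty}t^{-1}\E[m_\mu(ty,0)]$. This limit exists by subadditivity (see Section~\ref{s.bias}). By bounded convergence, it agrees with the almost sure limit used in~\cite{AC,AT2}.

\begin{thm}\label{t.main}
There is a constant $C=C(d,q,\Lambda,\mu_0)$ with the following property. If $0<\mu\leq\mu_0$, $y\in\Rd\setminus\{0\}$ and $\lambda\geq C$, then
\begin{equation}\label{e.lower}
\P\big[m_\mu(y,0)-\mm(y)\leq-\lambda\big]\leq\exp\left(-\frac{\mu^3\lambda^2}{C|y|}\right).
\end{equation}
If in addition
\begin{equation}\label{e.threshold}
\lambda\geq C\left(\frac{|y|}{\mu^5}\log\left(2+\frac{|y|}\mu\right)\right)^{\frac12},
\end{equation}
then
\begin{equation}\label{e.upper}
\P\big[m_\mu(y,0)-\mm(y)\geq\lambda\big]\leq\exp\left(-\frac{\mu^3\lambda^2}{C|y|}\right).
\end{equation}
\end{thm}

For $y=0$ both events are empty. Theorem~1 of~\cite{AC} is the same statement for $\lambda>C\mu^{-2}$, with $\mu^4$ in place of $\mu^3$, and with~\eqref{e.threshold} replaced by
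\[
\lambda\geq C\left(\frac{|y|^{2/3}}{\mu^2}+\frac{|y|^{1/3}}{\mu^4}\right)\log\left(2+\frac{|y|}\mu\right).
\]
It follows from ours because $\mu\leq\mu_0$ and $|y|^{2/3}\mu^{-2}+|y|^{1/3}\mu^{-4}\geq2|y|^{1/2}\mu^{-3}$.

\smallskip

As usual, we treat the fluctuations and the bias separately. For the fluctuations we use the martingale method of Kesten~\cite{K} and reveal the environment along a growing front, following Zhang~\cite{Z} and~\cite{ACS,AC}. In~\cite{AC} the front is built by solving the metric problem in subdomains, comparing these solutions with $m_\mu$, and selecting among overlapping events indexed by a partition of the space of compact sets. Here the front is simply the smallest member of a family of sets that is closed under intersection. This makes it increasing and exactly determined by the coefficients inside it. The change of unknown that locates it (Lemma~\ref{l.cap}) is a concave counterpart of the one in~\cite[Section 3.2]{AC}.

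\smallskip

For the bias we adapt Tessera's argument~\cite{T} from first-passage percolation, which has a predecessor in Alexander's convex hull approximation~\cite{A}. From~\cite{T} we take the idea of finding midpoints for the mean distance in one typical environment, and of exploiting them by dyadic iteration and Carath\'eodory's theorem. In place of geodesics we use the soft minimum of~\cite[Section 4.1]{AC}, where a related use of convexity is credited to~\cite{LS}. This route needs none of the distances to hyperplanes, exponential moments, second localization argument or almost superadditivity of~\cite[Section 4]{AC}.

\smallskip

Among related results, Sznitman~\cite{Sz} earlier treated Brownian motion in a Poissonian potential. The localization method of~\cite{AC} was carried over in~\cite{AC2} to quasilinear equations with positively homogeneous Hamiltonians, where the bias is estimated for half-space targets. Cooperman~\cite{Co} reached the exponent $1/2$ for the first-order G~equation by Alexander's method.

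\subsection{Outline of the paper}
Section~\ref{s.basic} lists the PDE facts that we quote and proves the lemma on concave functions. The fluctuations are estimated in Section~\ref{s.fluc} and the bias in Section~\ref{s.bias}, which opens with the proof of Theorem~\ref{t.main}.

\section{Basic properties of subsolutions}\label{s.basic}

We use the stability of viscosity subsolutions under suprema and under locally uniform limits of the functions and the coefficients~\cite{CIL}. We also quote two deterministic results of Armstrong and Tran, on which~\cite{AC} relies as well.

\begin{itemize}
\item \emph{Convexity} \cite[Lemma 2.4]{AT}. Let $w_1,w_2$ be subsolutions of~\eqref{e.pde} in an open set, with right sides $\mu_1,\mu_2\in\R$. For $0\leq a\leq1$, the function $aw_1+(1-a)w_2$ is a subsolution there with right side $a\mu_1+(1-a)\mu_2$.

\item \emph{Regularity} \cite[Theorem 3.1]{AT}, \cite[Proposition 2.1]{AT2}. There is a constant $L=L(d,q,\Lambda,\mu_0)\geq1$ such that continuous solutions of~\eqref{e.pde} in $B_2(x)$ are $L$-Lipschitz in $B_1(x)$. The function $m_\mu(\cdot,0)$ is a subsolution in $\Rd$ and a continuous solution outside $\overline B_1$, and its oscillation on each unit ball is at most $C$.
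\end{itemize}

It is convenient to build the Lipschitz bound into the metric, as in~\cite[Section 5]{F}. Let $\W$ be the set of $L$-Lipschitz subsolutions in $\Rd$. It contains the constants by~\eqref{e.H0}. For nonempty $K\subseteq\Rd$, put
\[
\rho(y,K):=\sup\{w(y):w\in\W,\ w\leq0\text{ on }K\}.
\]
Then $\rho(\cdot,K)$ belongs to $\W$, decreases as $K$ grows, and satisfies $0\leq\rho(y,K)\leq L\dist(y,K)$. We write
\[
\rho(y,x):=\rho(y,\{x\}),\qquad u:=\rho(\cdot,0),\qquad R_t:=\{u\leq t\}.
\]

\begin{prop}\label{p.basic}
There is $\ell=c\mu$ such that, for all $x,y\in\Rd$, all nonempty $K,K'\subseteq\Rd$ and all $t\geq0$:
\begin{enumerate}
\item[(i)] $|u(y)-m_\mu(y,0)|\leq C$;
\item[(ii)] $\rho(y,K)-\rho(y,K')\leq\sup_{K'}\rho(\cdot,K)\leq L\sup_{K'}\dist(\cdot,K)$;
\item[(iii)] $\rho(y,x)\geq\ell|y-x|$ and $\rho(y,K)\geq\ell(\dist(y,K)-2)$;
\item[(iv)] $\rho(y,R_t)=(u(y)-t)_+$.
\end{enumerate}
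\end{prop}

\begin{proof}
(i) Since $u-L\leq0$ on $\overline B_1$, we have $u-L\leq m_\mu(\cdot,0)$. By the oscillation bound, the subsolution $(m_\mu(\cdot,0)-C)_+$ vanishes on $B_4$ if $C$ is large. It is $L$-Lipschitz in $B_1(x)$ for $|x|>3$. Hence it lies in $\W$ and is at most $u$.

(ii) The function $\rho(\cdot,K)-\sup_{K'}\rho(\cdot,K)$ is nonpositive on $K'$, and lies in $\W$ when the supremum is finite.

(iii) By~\eqref{e.Hp} and~\eqref{e.H0}, $H(p,\cdot)\leq C|p|$ for $|p|\leq1$. So, for small $c$, we have $c\mu g\in\W$ whenever $g$ is smooth with $|Dg|\leq1$ and $|D^2g|\leq C$. Take $g$ affine for the first bound. For the second take $g=\eta*\dist(\cdot,K)-1$, where $\eta$ is a standard mollifier supported in $B_1$.

(iv) Let $v:=\rho(\cdot,R_t)$. Since $(u-t)_+\in\W$, we have $(u-t)_+\leq v$. Given $\delta>0$, let $w:=u$ on $R_t$ and $w:=\max\{u,v+t-\delta\}$ elsewhere. Then $w=u$ on the open neighborhood $\{v<\delta\}$ of the closed set $R_t$, so $w\in\W$. As $w(0)=0$, we get $w\leq u$. Thus $v\leq u-t+\delta$ outside $R_t$, while $v=0$ on $R_t$.
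\end{proof}

A concave function of subsolutions need not be a subsolution, because its curvature enters the diffusion term with the wrong sign. However, constants are strict subsolutions, so lowering the slope creates room for some curvature. The next lemma makes this precise in terms of
\[
h:=\max\left\{\Lambda L^2/\mu,\ L(1+\sqrt d)\right\},\qquad c/\mu\leq h\leq C/\mu.
\]

\begin{lem}\label{l.compose}
Let $\Phi\in C^1(\R^N)$ satisfy $\partial_i\Phi\geq0$ and $\sigma:=\sum_i\partial_i\Phi\leq1$. Suppose that for each $r\in\R^N$, as $\xi\to0$,
\begin{equation}\label{e.taylor}
\Phi(r+\xi)\geq\Phi(r)+D\Phi(r)\cdot\xi-\frac{1-\sigma(r)}{2h}\max_i\xi_i^2+o(|\xi|^2).
\end{equation}
Let $w=(w_1,\dots,w_N)$, where each $w_i$ is $L$-Lipschitz on $\Rd$ and is a subsolution in the open set $\{\partial_i\Phi(w)>0\}$. Then $\Phi(w)\in\W$.
\end{lem}

\begin{proof}
The bounds on $D\Phi$ make $\Phi(w)$ $L$-Lipschitz. Suppose that $\psi$ is smooth and $\Phi(w)-\psi$ has a local maximum at $x_0$. Put $a_i:=\partial_i\Phi(w(x_0))$ and $a:=\sum_ia_i$. Apply convexity to the $w_i$ with $a_i>0$ and to the zero function, which is a subsolution with right side $0$. It shows that $v:=\sum_ia_iw_i$ is a subsolution near $x_0$ with right side $a\mu$.

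By~\eqref{e.taylor} and the Lipschitz bound, $v-\psi-\frac\kappa2|\cdot-x_0|^2$ has a local maximum at $x_0$ for every $\kappa>(1-a)L^2/h$. Therefore
\[
-\tr\left(A(x_0)D^2\psi(x_0)\right)+H(D\psi(x_0),x_0)\leq a\mu+(1-a)\Lambda L^2/h\leq\mu.\qedhere
\]
\end{proof}

We finish with measurability. By the Arzel\`a-Ascoli theorem, $\Omega$ is compact and metrizable under locally uniform convergence.

\begin{lem}\label{l.meas}
If $E\subseteq\Omega$ is closed and membership in $E$ depends only on the coefficients in a Borel set $V$, then $E\in\F(V)$. Each $\rho(y,K)$ is $\F$-measurable, and it is $\F(\Rd\setminus K)$-measurable if $K$ is open.
\end{lem}

\begin{proof}
Let $\pi:\Omega\to\R^{\mathbb N}$ list the values of the coefficients on a countable dense subset of $\Rd\times V$. This map is continuous and $\F(V)$-measurable. Thus $\pi(E)$ is compact and $E=\pi^{-1}(\pi(E))\in\F(V)$.

Each set $\{\rho(y,K)\geq s\}$ is closed in $\Omega$, by the Arzel\`a-Ascoli theorem and stability. Finally, $\rho(\cdot,K)$ is the largest element of $\W$ that vanishes on $K$. If $K$ is open, a function vanishing on $K$ is a subsolution there for all coefficients, so only the coefficients outside $K$ matter.
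\end{proof}

\section{The fluctuations estimate}\label{s.fluc}

In this section we show that $u(y)$ is concentrated around its mean
\[
M(y):=\E[u(y)].
\]

\begin{prop}\label{p.fluc}
For all $y\neq0$ and $\lambda>0$, and for either sign,
\[
\P\big[\pm(u(y)-M(y))\geq\lambda\big]\leq\exp\left(-\frac{\mu^3\lambda^2}{C|y|}\right).
\]
\end{prop}

\subsection{Localizing the front}
We would like to condition on the coefficients in $R_t$, but this set depends on the whole environment. The remedy is to consider functions that are required to be subsolutions only below the level $t$. Doing so costs at most $h$.

\begin{lem}\label{l.cap}
Let $t\geq h$. Suppose that $w$ is $L$-Lipschitz on $\Rd$, $w(0)=0$, and $w$ is a subsolution in $\{w<t\}$. Then $R_{t-h}\subseteq\{w<t\}$.
\end{lem}

\begin{proof}
Let $\Phi(r):=r-he^{(r-t)/h}$ for $r\leq t$ and $\Phi(r):=t-h$ for $r\geq t$. Then $\Phi'(r)=(1-e^{(r-t)/h})_+$. Both one-sided derivatives of $\Phi'$ are everywhere at least $-(1-\Phi')/h$, which gives~\eqref{e.taylor}. By Lemma~\ref{l.compose}, $\Phi(w)\in\W$. Since $\Phi(0)<0$, we obtain $u\geq\Phi(w)-\Phi(0)>t-h$ wherever $w\geq t$.
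\end{proof}

Let $\Q$ be the countable family of nonempty finite unions of cubes $z+[0,1)^d$ with $z\in\Z^d$.

\begin{lem}\label{l.front}
There are random sets $S_0\subseteq S_1\subseteq\cdots$ in $\Q$ such that $\{S_k=S\}\in\F(S)$ for all $k\geq0$ and $S\in\Q$, and
\begin{equation}\label{e.sandwich}
R_{kh}\subseteq S_k\subseteq S_k+B_1\subseteq R_{(k+2)h}.
\end{equation}
\end{lem}

\begin{proof}
Let $t:=(k+1)h$. Call $S\in\Q$ \emph{$k$-admissible} if it contains $\{w<t\}$ for some $w$ as in Lemma~\ref{l.cap}. The union of the cubes meeting the bounded set $\{u<t\}$ is $k$-admissible, with $w=u$. If $w$ and $w'$ serve for $S$ and $S'$, then $\max\{w,w'\}$ serves for $S\cap S'$, because both functions are subsolutions wherever their maximum is less than $t$. Hence there is a smallest $k$-admissible set, and we call it $S_k$.

A $(k+1)$-admissible set is $k$-admissible with the same $w$, so $S_k\subseteq S_{k+1}$. The first inclusion in~\eqref{e.sandwich} is Lemma~\ref{l.cap}. The last holds because $S_k+B_1$ lies within distance $1+\sqrt d\leq h/L$ of $\{u<t\}$.

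The event that a given $S$ is $k$-admissible depends only on the coefficients in $S$. It is also closed. Indeed, along a convergent sequence of environments in this event, a subsequence of the corresponding functions $w_j$ converges locally uniformly to an $L$-Lipschitz $w$ with $w(0)=0$ and $w\geq t$ outside $S$. Each compact subset of $\{w<t\}$ lies in $\{w_j<t\}$ for large $j$, so $w$ is a subsolution in $\{w<t\}$ by stability. By Lemma~\ref{l.meas}, the event belongs to $\F(S)$. So does $\{S_k=S\}$, which says that $S$ is $k$-admissible and no proper subset of $S$ is.
\end{proof}

\subsection{The martingale argument}
Recall Azuma's inequality: a martingale $Y_0,\dots,Y_J$ with increments bounded by $b$ satisfies $\P[\pm(Y_J-Y_0)\geq\lambda]\leq\exp(-\lambda^2/(2Jb^2))$.

\begin{proof}[Proof of Proposition~\ref{p.fluc}]
If $|y|\leq1/\mu$, it is enough to apply Azuma's inequality to the one-step martingale $M(y),u(y)$, with $b=L|y|$. We therefore assume that $|y|\geq1/\mu$.

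\smallskip

\emph{Step 1.} The filtration. We use the usual $\sigma$-algebra of a stopping set,
\[
\G_k:=\big\{E\in\F:E\cap\{S_k=S\}\in\F(S)\text{ for all }S\in\Q\big\}.
\]
By Lemma~\ref{l.front}, this is a $\sigma$-algebra and $S_k$ is $\G_k$-measurable. Moreover $\G_k\subseteq\G_{k+1}$, since for $E\in\G_k$,
\[
E\cap\{S_{k+1}=S\}=\bigcup_{S'\subseteq S}\big(E\cap\{S_k=S'\}\big)\cap\{S_{k+1}=S\}\in\F(S).
\]
For deterministic $S\in\Q$, put $f(S):=\E[\rho(y,S+B_1)]$. By Lemma~\ref{l.meas} and~\eqref{e.frd}, $\rho(y,S+B_1)$ is independent of $E\cap\{S_k=S\}$ for every $E\in\G_k$. Summing over $S$ gives
\begin{equation}\label{e.cond}
\E\big[\rho(y,S_k+B_1)\,\big|\,\G_k\big]=f(S_k).
\end{equation}

\emph{Step 2.} An approximation of $X_k:=\E[u(y)\,|\,\G_k]$. Write
\[
u(y)=\min\{u(y),kh\}+(u(y)-kh)_+.
\]
By~\eqref{e.sandwich}, $y\in S_j$ if $u(y)\leq jh$, and $y\notin S_j$ if $u(y)>(j+2)h$. So the first term is within $2h$ of the $\G_k$-measurable variable
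\[
T_k:=h\,\#\{0\leq j<k:y\notin S_j\}.
\]
By~\eqref{e.sandwich} and Proposition~\ref{p.basic}(iv), the second term is within $2h$ of $\rho(y,S_k+B_1)$. Using~\eqref{e.cond}, we conclude that
\begin{equation}\label{e.approx}
|u(y)-T_k-\rho(y,S_k+B_1)|\leq4h,\qquad|X_k-T_k-f(S_k)|\leq4h.
\end{equation}

\emph{Step 3.} The increments. Let $N:=\lceil L|y|/h\rceil$. We claim that the martingale
\[
M(y),\ X_0,\ X_1,\ \dots,\ X_N,\ u(y)
\]
has increments bounded by $C\mu^{-2}$.

If $x\in S_{k+1}$, then $\rho(x,S_k)\leq\rho(x,R_{kh})\leq3h$, so $\dist(x,S_k)\leq2+3h/\ell\leq C\mu^{-2}$ by Proposition~\ref{p.basic}(iii) and (iv). By part (ii), $f$ is $L$-Lipschitz for the Hausdorff distance. Hence $|f(S_{k+1})-f(S_k)|\leq C\mu^{-2}$. As $|T_{k+1}-T_k|\leq h$, \eqref{e.approx} gives $|X_{k+1}-X_k|\leq C\mu^{-2}$.

For the first increment, $T_0=0$ and $0\in S_0+B_1\subseteq\overline B_{2h/\ell}$, so $|X_0-M(y)|\leq4h+2Lh/\ell$. For the last, $y\in R_{Nh}\subseteq S_N$, so $\rho(y,S_N+B_1)=f(S_N)=0$ and $|u(y)-X_N|\leq8h$. This proves the claim.

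There are $N+2\leq C\mu|y|$ increments, so Azuma's inequality applies with $Jb^2\leq C\mu^{-3}|y|$.
\end{proof}

\section{The statistical bias}\label{s.bias}

By stationarity, $\rho(y,z)$ has the law of $u(y-z)$. Proposition~\ref{p.basic}(ii) then shows that $M$ is subadditive. By Fekete's lemma, $M(ty)/t$ converges as $t\to\infty$ to its infimum over $t>0$, and by Proposition~\ref{p.basic}(i) the limit is $\mm(y)$. In particular $\mm$ is subadditive and positively homogeneous, and
\begin{equation}\label{e.Mbounds}
\ell|y|\leq\mm(y)\leq M(y)\leq L|y|.
\end{equation}
This section bounds the gap in the middle inequality.

\begin{prop}\label{p.bias}
For every $y\in\Rd$,
\[
M(y)-\mm(y)\leq C\left(\frac{|y|}{\mu^5}\log\left(2+\frac{|y|}\mu\right)\right)^{\frac12}.
\]
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\lambda\geq C$ with $C$ large. By Proposition~\ref{p.basic}(i) and~\eqref{e.Mbounds}, the event in~\eqref{e.lower} implies $u(y)-M(y)\leq-\lambda/2$. Under~\eqref{e.threshold}, Propositions~\ref{p.basic}(i) and~\ref{p.bias} show that the event in~\eqref{e.upper} implies $u(y)-M(y)\geq\lambda/2$. Both estimates now follow from Proposition~\ref{p.fluc}.
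\end{proof}

\subsection{Approximate midpoints}
The distance to a finite set is almost attained at one of its points.

\begin{lem}\label{l.softmin}
If $K\subseteq\Rd$ is finite and nonempty, $y\in\Rd$ and $\theta>0$, then
\[
\min_{z\in K}\rho(y,z)\leq(1+\theta h)\rho(y,K)+\theta^{-1}\log|K|.
\]
\end{lem}

\begin{proof}
Let $\sigma:=(1+\theta h)^{-1}$ and $\Phi(r):=-\frac\sigma\theta\log\sum_{z\in K}e^{-\theta r_z}$ for $r\in\R^K$. Then $D\Phi(r)/\sigma$ is a probability vector, and $-D^2\Phi(r)\xi\cdot\xi$ is $\sigma\theta$ times the variance of $\xi$ under it. Since $\sigma\theta=(1-\sigma)/h$, condition~\eqref{e.taylor} holds. By Lemma~\ref{l.compose}, $w:=\Phi\big((\rho(\cdot,z))_{z\in K}\big)$ belongs to $\W$. Also
\[
\min_{z\in K}\rho(\cdot,z)-\theta^{-1}\log|K|\leq w/\sigma\leq\min_{z\in K}\rho(\cdot,z).
\]
The second inequality gives $w\leq0$ on $K$, so $w\leq\rho(\cdot,K)$. The first then gives the lemma.
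\end{proof}

With a large constant $C_1=C_1(d,q,\Lambda,\mu_0)$ to be chosen, define
\[
\B_t:=\{y\in\Rd:M(y)\leq t\},\qquad\ep(t):=C_1\mu^{-2}\big(t\log(9+t/\mu)\big)^{1/2}.
\]
For $s\geq1$ we have $\log(9+st/\mu)\leq(1+\frac12\log s)\log(9+t/\mu)$, and hence
\begin{equation}\label{e.scaling}
s^{1/2}\ep(t)\leq\ep(st)\leq s^{3/4}\ep(t).
\end{equation}

\begin{lem}\label{l.mid}
If $C_1$ is large enough, then $\B_{2t-\ep(t)}\subseteq\B_t+\B_t$ for every $t>0$.
\end{lem}

\begin{proof}
Since $0\in\B_t$, we may assume that $\ep(t)<t$. This forces $t\geq1$ once $C_1\geq\mu_0^2$. Let $\delta:=\ep(t)/6$ and suppose that $M(y)\leq2t-6\delta$.

\smallskip

\emph{Step 1.} We choose an environment. Let $Z:=\Z^d\cap\overline B_{t/\ell}$. Then $\log(4|Z|)\leq C\log(9+t/\mu)$, so
\[
\delta^2\geq c\,C_1^2\mu^{-4}t\log(4|Z|),
\]
with $c$ independent of $C_1$. In particular, for large $C_1$,
\begin{equation}\label{e.delta}
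\delta\geq L\sqrt d\qquad\text{and}\qquad\delta^2\geq4ht\log|Z|.
\end{equation}
For $z\in Z$, both $|z|$ and $|y-z|$ are at most $3t/\ell$. By Proposition~\ref{p.fluc} and stationarity, the property
\begin{equation}\label{e.good}
|u(z)-M(z)|\leq\delta\quad\text{and}\quad|\rho(y,z)-M(y-z)|\leq\delta\quad\text{for all }z\in Z
\end{equation}
fails with probability at most $4|Z|\exp(-c\mu^4\delta^2/t)$. This is less than $1$ for large $C_1$, so we can fix an environment in which~\eqref{e.good} holds.

\smallskip

\emph{Step 2.} We find the midpoint. Taking $z=0$ in~\eqref{e.good} gives $u(y)\leq2t-5\delta$. Let $K:=\Z^d\cap R_{t-\delta}$, so that $0\in K\subseteq Z$. By~\eqref{e.delta}, every point of $R_{t-2\delta}$ is within distance $\sqrt d$ of $K$. Proposition~\ref{p.basic}(ii) and (iv) yield
\[
\rho(y,K)\leq(u(y)-t+2\delta)_++L\sqrt d\leq t-2\delta.
\]
Lemma~\ref{l.softmin} with $\theta:=\delta/(2ht)$, together with~\eqref{e.delta}, now provides $z\in K$ with $\rho(y,z)\leq t-\delta$. Since also $u(z)\leq t-\delta$, \eqref{e.good} shows that $z$ and $y-z$ belong to $\B_t$.
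\end{proof}

\subsection{From midpoints to the rate of convergence}
The constant $C_1$ is now fixed, and the rest of the argument is deterministic.

\begin{lem}\label{l.hull}
If $t>0$ and $\mm(y)\leq t-4\ep(t)$, then $y\in\conv\B_t$.
\end{lem}

\begin{proof}
Define $t_0:=t$ and $t_{k+1}:=2t_k-\ep(2^kt)$. By~\eqref{e.scaling},
\[
t\geq2^{-k}t_k\geq t-\frac{\ep(t)}2\sum_{j\geq0}2^{-j/4}\geq t-\frac72\ep(t)>\mm(y)\geq0.
\]
Thus $t_{k+1}\leq2t_k-\ep(t_k)$, and Lemma~\ref{l.mid} gives $\B_{t_{k+1}}\subseteq2\conv\B_{t_k}$. By induction, $\B_{t_k}\subseteq2^k\conv\B_t$. Since $2^{-k}M(2^ky)\to\mm(y)$, the display also shows that $2^ky\in\B_{t_k}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.bias}]
Write $\Delta:=M-\mm$ and $\gamma:=2d/(2d+1)$. Let $t_*:=C\mu^{-4}\log(2+1/\mu)$, with $C$ so large that $8(d+1)\ep(t)\leq t$ for all $t\geq t_*$.

\smallskip

\emph{Step 1.} We show that if $\mm(y)\geq(d+1)t_*$, then there is $y'\in\Rd$ with
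\begin{equation}\label{e.descent}
\mm(y')\leq\gamma\,\mm(y)\qquad\text{and}\qquad\Delta(y)\leq\Delta(y')+4(d+1)\,\ep(\mm(y)).
\end{equation}
By continuity, there is $t\geq t_*$ such that
\[
\mm(y)=(d+1)(t-4\ep(t))\geq\left(d+\tfrac12\right)t.
\]
By Lemma~\ref{l.hull}, $y/(d+1)\in\conv\B_t$. Carath\'eodory's theorem allows us to write $y=\sum_{i=0}^da_iz_i$ with $z_i\in\B_t$, $a_i\geq0$ and $\sum_ia_i=d+1$. One of the coefficients, say $a_0$, is at least $1$. Then $y':=y-z_0$ is a nonnegative combination of the $z_i$ of total weight $d$, so $\mm(y')\leq dt\leq\gamma\,\mm(y)$. Moreover,
\[
M(y)\leq M(y')+t\leq\Delta(y')+(d+1)t=\Delta(y')+\mm(y)+4(d+1)\ep(t).
\]
Since $t\leq\mm(y)$, this proves~\eqref{e.descent}.

\smallskip

\emph{Step 2.} The conclusion. By~\eqref{e.Mbounds}, $\Delta(y)\leq L|y|$, which settles the case $|y|\leq1$. For $|y|>1$, iterate~\eqref{e.descent} until reaching a point at which $\mm<(d+1)t_*$. At that point $\Delta\leq(L/\ell)\mm\leq Ct_*/\mu$. By~\eqref{e.scaling}, the accumulated error is at most $C\sum_{j\geq0}\ep(\gamma^jL|y|)\leq C\ep(|y|)$. Combining this with $\Delta(y)\leq L|y|$, we obtain
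\[
\Delta(y)\leq C\ep(|y|)+C\min\{|y|,t_*/\mu\}\leq C\ep(|y|)+C\left(|y|t_*/\mu\right)^{1/2}.
\]
Both terms on the right are at most $C\big(\mu^{-5}|y|\log(2+|y|/\mu)\big)^{1/2}$.
\end{proof}

\end{document}
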